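\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\underline{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defining}[1]{\textbf{#1}}

\title{Iterated Waring decompositions of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An iterated Waring decomposition builds a polynomial by taking sums of powers several times in succession,
with exponents at most $r_1,\dotsc,r_h$; equivalently, it is a polynomial neural network with $h$ hidden layers.
For fixed $h$ and arbitrary $r_1,\dotsc,r_h$ we determine the least length of such a decomposition
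for the monomial $x_1\dotsm x_d$, up to a logarithmic factor in the exponent,
and for the elementary symmetric polynomial of degree $d$ in $n\ge d^2$ variables, up to a constant factor in the exponent.
The answer depends only on the product of all the $r_j$ but the largest.
In particular, at every depth, one more layer can reduce the length from exponential to polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\C[x_1,\dotsc,x_n]$ be a polynomial of degree $d\ge2$,
and let $\br=(r_1,\dotsc,r_h)$ be positive integers with $r_1\dotsm r_h\ge d$.
An \defining{iterated Waring decomposition} of $F$ of \defining{type} $\br$ is a chain of vector spaces
\[
  \langle 1,x_1,\dotsc,x_n\rangle = L_0\subseteq L_1\subseteq\dotsb\subseteq L_h, \qquad F\in L_h,
\]
in which $L_j$ is spanned by $L_{j-1}$ and $s_j$ powers $g^e$, with $g\in L_{j-1}$ and $e\le r_j$.
Its \defining{length} is $s_1+\dotsb+s_h$.
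We write $R_\br(F)$ for the least length,
and $\bR_\br(F)$ for the least $s$ such that $F$ is a limit of polynomials having decompositions of type $\br$ and length at most $s$.
If $h=1$ and $F$ is homogeneous, then $R_\br(F)$ is the Waring rank of $F$.

For example, the Waring rank of $x_1\dotsm x_d$ is $2^{d-1}$.
If $d=r^h$, one may instead multiply the variables $r$ at a time, then multiply the results $r$ at a time, and so on.
This gives a decomposition of type $(r,\dotsc,r)$ and length at most $hd2^r$ (see \textsection\ref{sec: explicit}).
Is this procedure close to optimal, and how much is gained by allowing larger exponents?
For $h=1$ nothing is gained.

For a single layer, the ranks of monomials were found in \cite{RS,CCG} and their decompositions were described in \cite{BBT}.
The ranks of elementary symmetric polynomials were found in \cite{Lee,HJKKS}.
The intermediate problem of sums of powers of arbitrary forms of a given degree is studied in \cite{FOS,CO,Kayal}.
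We treat any fixed number of layers and all types.
The answer is governed by the number
\[
  \pi(\br)=\frac{r_1\dotsm r_h}{\max\{r_1,\dotsc,r_h\}} .
\]
Throughout, $C$ denotes a constant depending only on $h$.

\begin{thm}\label{thm: monomials}
Suppose $F=x_1^{a_1}\dotsm x_n^{a_n}$ has degree $d\ge2$, all $a_i>0$, and $r_1\dotsm r_h\ge d$. Then
\[
  \tfrac14\, 2^{\,n/(6\pi(\br))}\ \le\ \bR_\br(F)\ \le\ R_\br(F)\ \le\ d^{\,C(1+d/\pi(\br))}.
\]
\end{thm}

For $F=x_1\dotsm x_d$ and $\pi(\br)\le d$ the two exponents differ by a factor of order $\log d$.
This monomial is the case $n=d$ of the elementary symmetric polynomial $e_{d,n}$ of degree $d$ in $n$ variables.
For larger $n$ the gap closes.

\begin{thm}\label{thm: elementary}
Suppose $d\ge 2$, $n\ge d^2$, and $r_1\dotsm r_h\ge d$. Then
\[
  n^{(1+d/\pi(\br))/120}\ \le\ \bR_\br(e_{d,n})\ \le\ R_\br(e_{d,n})\ \le\ n^{C(1+d/\pi(\br))}.
\]
\end{thm}

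So, up to a polynomial change of length, the order of the layers is irrelevant for $e_{d,n}$,
and neither raising the largest exponent nor passing to limits helps.
As a consequence we obtain the cost of replacing products of linear forms by powers.

\begin{cor}\label{cor: products}
Suppose $F$ has degree $d\ge2$ and is a sum of at most $s$ products, each of at most $s$ affine-linear forms.
If $r_1\dotsm r_h\ge d$, then $R_\br(F)\le s^{C(1+d/\pi(\br))}$.
For all $d$, $\br$, and $s>d^2$, this is optimal up to the value of $C$.
\end{cor}

Finally we answer the question above, and separate each depth from the next.

\begin{cor}\label{cor: hierarchy}
Fix $h\ge1$, and let $F=x_1\dotsm x_d$ with $d=r^h$ and $r\to\infty$.
With $h$ layers of exponents at most $r$, the least length of a decomposition of $F$ is $2^{\Theta(r)}$, also in the limit.
With $h+1$ such layers it is $r^{O(1)}$.
\end{cor}

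Iterated decompositions occur in complexity theory as powering circuits \cite{GKKS,ERS},
and in machine learning as polynomial neural networks \cite{KTB}.
Rolnick and Tegmark \cite{RT} conjectured that a network with $h$ hidden layers and a smooth activation
needs $2^{\Theta(d^{1/h})}$ neurons to multiply $d$ numbers.
For polynomial activations, Theorem~\ref{thm: monomials} shows how the answer depends on the degree of the activation.
If $h\ge2$ and all $r_j=\lceil d^\theta\rceil$, then
\[
  \log R_\br(x_1\dotsm x_d)=d^{\,1-(h-1)\theta+o(1)} \qquad\text{for } \tfrac1h\le\theta<\tfrac1{h-1},
\]
and the length is polynomial in $d$ for $\theta\ge\frac1{h-1}$.

Our lower bounds use Kayal's method of shifted partial derivatives \cite{Kayal}.
For monomials the bound follows from his method after cutting a decomposition at one layer.
Shifted partial derivatives of $e_{d,n}$ were estimated in \cite{FLMS} for $d=O(\log n)$;
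we use a specialization at roots of unity, which works for all $n\ge3d$.
The main new point is the upper bound, which shows that cutting at one layer detects the only obstruction.
It starts from the classical expression of a product as the exponential of a sum of logarithms.
This expression, or equivalently Newton's identities, has been used to build small formulas in \cite{SW,HY,FLST}
and small networks in \cite{BB}.
By itself it needs a group of layers of total degree $d$ for the logarithm and another such group for the exponential.
We instead divide the logarithm into pieces, which enter the decomposition at different layers.

We do not determine exact ranks, and we do not know whether the factor $\log d$ is needed for $x_1\dotsm x_d$.
For monomials with large exponents the two bounds of Theorem~\ref{thm: monomials} can be far apart.

\subsection*{Notation}

We work over $\C$; the constructions are valid over any field of characteristic zero.
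For a type $\br$ put
\[
  t_0=1,\qquad t_j=r_1\dotsm r_j,\qquad r_{\max}=\max_j r_j,\qquad \beta=\frac{d}{\pi(\br)}=\frac{d\,r_{\max}}{t_h}.
\]
Elements of $L_j$ have degree at most $t_j$, so limits are taken in the finite dimensional space of polynomials of degree at most $t_h$.
Neither $R_\br$ nor $\bR_\br$ increases when we multiply $F$ by a scalar or substitute affine-linear forms for its variables.
Also, $\bR_\br$ does not increase in a limit.
For a set $A$ of indices, $\partial^A=\prod_{i\in A}\partial/\partial x_i$.

\begin{remark*}
In the usual definition of a network, layer $j$ sees only layer $j-1$, and all its exponents equal $r_j$.
Our lower bounds apply to such networks a fortiori.
Conversely, for $e\le r_j$ the power $g^e$ is a linear combination of the $r_j+1$ powers $(g+c)^{r_j}$, $c=0,\dotsc,r_j$.
Carrying all earlier values through each layer,
a decomposition of length $s$ therefore gives such a network with at most $h(r_{\max}+1)(s+n)$ neurons.
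\end{remark*}

\section{Explicit expression by repeated multiplication}\label{sec: explicit}

We need two ways to write a monomial as a sum of powers. The first is Fischer's formula \cite{Fischer}:
\begin{equation}\label{eq: Fischer}
  y_1\dotsm y_e=\frac{1}{2^{e-1}e!}\sum_{\delta_2,\dotsc,\delta_e=\pm1}\delta_2\dotsm\delta_e\,(y_1+\delta_2y_2+\dotsb+\delta_ey_e)^e .
\end{equation}
The second is better when there are few distinct factors.

\begin{lem}\label{lem: few factors}
Let $L$ be a vector space of polynomials.
A product of $e\ge1$ elements of $L$, among which at most $v$ are distinct,
is a linear combination of at most $(e+1)^v$ powers $g^e$ with $g\in L$.
\end{lem}

\begin{proof}
The space of forms of degree $e$ in $v$ variables has dimension at most $(e+1)^v$, and it is spanned by powers of linear forms.
\end{proof}

\begin{prop}\label{prop: repeated}
Suppose $2\le d\le n$ and $t_h\ge d$. Then
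\[
  R_\br(x_1\dotsm x_d)\le hd\,2^{r_{\max}} \qquad\text{and}\qquad R_\br(e_{d,n})\le hdn^2(2n)^{r_{\max}}.
\]
\end{prop}

\begin{proof}
Divide $x_1,\dotsc,x_d$ into consecutive blocks of size $t_j$, the last one possibly shorter.
The product over a block is a product of at most $r_j$ of the corresponding products for $t_{j-1}$.
By \eqref{eq: Fischer} we can put all of them in $L_j$ using at most $d2^{r_j}$ powers. This gives the first bound.

For $0\le u<v\le n$ and $a\ge1$, let $E_a(u,v)$ be the sum of the squarefree monomials of degree $a$
whose indices all exceed $u$ and whose largest index is $v$.
Then $E_1(u,v)=x_v$ and $e_{d,n}=\sum_v E_d(0,v)$. For positive $a_1,\dotsc,a_e$,
\[
  E_{a_1+\dotsb+a_e}(u,v)=\sum_{u=w_0<w_1<\dotsb<w_e=v}\ \prod_{i=1}^e E_{a_i}(w_{i-1},w_i).
\]
Every $a\le t_j$ is a sum of at most $r_j$ positive integers not exceeding $t_{j-1}$.
So we may inductively put all $E_a(u,v)$ with $a\le\min(d,t_j)$ in $L_j$.
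There are at most $dn^2$ of them, and by \eqref{eq: Fischer} each needs at most $(2n)^{r_j}$ powers.
\end{proof}

These bounds suffice when $t_h/d$ is bounded, because $r_{\max}=\beta\, t_h/d$.

\section{Hilbert function of shifted derivatives}\label{sec: Hilbert}

In this section we prove the lower bounds.
Choose $j$ with $r_j=r_{\max}$, and set
\[
  t=r_1\dotsm r_{j-1},\qquad K=r_{j+1}\dotsm r_h,\qquad\text{so that } tK=\pi(\br).
\]
For a polynomial $F$ in $m$ variables and an integer $\ell\ge0$, let
\[
  U_\ell(F)=\bigl\langle\, x^\gamma\,\partial^AF \ \bigm|\ A\subseteq\{1,\dotsc,m\},\ |\gamma|+(t-1)|A|\le\ell\,\bigr\rangle .
\]
We record the dimensions in a normalized Hilbert series:
\[
  H_F(z)=(1-z)^{m+1}\sum_{\ell\ge0}\dim U_\ell(F)\,z^\ell,\qquad 0<z<1.
\]

\begin{prop}\label{prop: Hilbert bound}
If $F$ is a polynomial in $m$ variables and $\bR_\br(F)\le s$, then for all $0<z<1$,
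\[
  H_F(z)\le\bigl((s+m+1)(m+1)\bigr)^K .
\]
\end{prop}

\begin{proof}
First consider $G=\Phi(g_1,\dotsc,g_K)$, where $\Phi$ is any polynomial and $\deg g_i\le t$.
By the chain rule and induction on $|A|$,
\[
  \partial^AG=\sum_{|\alpha|\le|A|}P_{A,\alpha}\cdot(\partial^\alpha\Phi)(g_1,\dotsc,g_K),
  \qquad \deg P_{A,\alpha}\le(t-1)|A|.
\]
At most $(m+1)^K$ multi-indices $\alpha$ occur. Hence $\dim U_\ell(G)\le(m+1)^K\binom{m+\ell}{m}$.

Now suppose $F$ has a decomposition of length at most $s$.
The space $L_j$ is spanned by $1$, the variables, and at most $s$ powers.
Each of these is a power of a polynomial of degree at most $t$.
Every element of $L_h$ is a linear combination of products of $K$ of them.
So $F$ is a sum of at most $(s+m+1)^K$ polynomials $G$ as above.
Since $\dim U_\ell$ is subadditive,
\[
  \dim U_\ell(F)\le\bigl((s+m+1)(m+1)\bigr)^K\binom{m+\ell}{m}.
\]
The left side is the rank of a matrix depending linearly on $F$, so the inequality passes to limits.
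Multiply by $z^\ell$ and sum, using $\sum_\ell\binom{m+\ell}{m}z^\ell=(1-z)^{-m-1}$.
\end{proof}

We also need a crude bound.

\begin{lem}\label{lem: essential}
Let $F$ be a monomial involving exactly $n$ variables, or $F=e_{d,n}$ with $2\le d\le n$. Then $\bR_\br(F)\ge n-1$.
\end{lem}

\begin{proof}
In a decomposition of length $s$, the base of each power is an affine-linear form plus a combination of earlier powers, and so is the output.
Thus the output is a polynomial in $s+1$ linear forms, and its first derivatives span a space of dimension at most $s+1$.
This condition passes to limits.

The $n$ first derivatives of the monomial are independent.
If $\sum c_i\,\partial e_{d,n}/\partial x_i=0$, then the sum of the $c_i$ over any set of $n-d+1$ indices is zero.
As $1\le n-d+1\le n-1$, all $c_i$ vanish.
\end{proof}

It remains to bound $H_F$ from below.

\begin{lem}\label{lem: lower monomial}
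Suppose $F=x_1^{a_1}\dotsm x_n^{a_n}$ with all $a_i>0$, and $s=\bR_\br(F)$. Then
\[
  (s+n+1)(n+1)\ge 2^{\,n/(3\pi(\br))}.
\]
\end{lem}

\begin{proof}
Consider the pairs $(A,\gamma)$ with $\gamma_i=0$ for $i\in A$.
The corresponding polynomials $x^\gamma\partial^AF$ are nonzero multiples of distinct monomials.
Counting them one variable at a time gives
\[
  H_F(z)\ge(1-z)^n\Bigl(\frac1{1-z}+z^{t-1}\Bigr)^n=\bigl(1+(1-z)z^{t-1}\bigr)^n .
\]
Take $z=1-1/t$ if $t\ge2$, and $z=1/2$ if $t=1$. Then $(1-z)z^{t-1}\ge1/(3t)$.
Since $1+y\ge2^y$ for $0\le y\le1$, we get $H_F(z)\ge2^{n/(3t)}$.
Apply Proposition~\ref{prop: Hilbert bound} and take $K$-th roots.
\end{proof}

\begin{lem}\label{lem: lower elementary}
Suppose $n\ge3d$, $\beta\ge4$, and $s=\bR_\br(e_{d,n})$. Then
\[
  (s+n+1)(n+1)^2\ge(n/d-1)^{\beta/8}.
\]
\end{lem}

\begin{proof}
Put
\[
  \tau=2t,\qquad k=\lfloor d/\tau\rfloor,\qquad m=k+\lfloor(n-d)/\tau\rfloor .
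\]
Since $d/\tau=\beta K/2\ge2$, we have $k\ge\beta K/4\ge1$. Also $m\le n$, and
\[
  \frac mk\ \ge\ 1+\frac{n-d}{k\tau}-\frac1k\ \ge\ \frac nd-1\ \ge\ 2 .
\]

We first degenerate $e_{d,n}$.
Replace $m\tau$ of the variables by the forms $\zeta y_i$, where $1\le i\le m$ and $\zeta^\tau=1$.
Replace $d-k\tau$ further variables by a constant $w$, and the rest by zero.
This is possible because $m\tau+d-k\tau\le n$.
Divide by $w^{d-k\tau}$ and let $w\to\infty$.
The limit is the coefficient of $\eps^{k\tau}$ in
$\prod_{i,\zeta}(1+\eps\zeta y_i)=\prod_i(1-\eps^\tau y_i^\tau)$.
Up to sign, it is
\[
  G=e_{k,m}(y_1^\tau,\dotsc,y_m^\tau).
\]
Hence $\bR_\br(G)\le s$.

For $|A|=k$ we have $\partial^AG=\tau^k\prod_{i\in A}y_i^{\tau-1}$.
So a monomial $y^\gamma$ having exactly $k$ exponents at least $\tau-1$ lies in $U_\ell(G)$ whenever
\[
  \ell\ \ge\ |\gamma|-k(\tau-1)+k(t-1)\ =\ |\gamma|-kt .
\]
Writing $p=z^{\tau-1}$ and counting these monomials, we obtain
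\[
  H_G(z)\ge z^{-kt}\binom mk p^k(1-p)^{m-k}.
\]
Choose $z$ so that $p=k/m$.
Then $\binom mkp^k(1-p)^{m-k}$ is the largest of the $m+1$ terms of a binomial distribution, so it is at least $1/(m+1)$.
Moreover $z^{-kt}=p^{-kt/(2t-1)}\ge p^{-k/2}$. Therefore
\[
  H_G(z)\ \ge\ \frac{(m/k)^{k/2}}{m+1}\ \ge\ \frac{(n/d-1)^{\beta K/8}}{n+1}.
\]
Apply Proposition~\ref{prop: Hilbert bound} to $G$ and take $K$-th roots.
\end{proof}

\section{Power sums}\label{sec: power sums}

Now we construct decompositions that make use of a large ratio $t_h/d$.
Let $p_l=x_1^l+\dotsb+x_n^l$. For an interval $I\subseteq\{1,\dotsc,d\}$ and a parameter $\eps$, define
\[
  G_I=\sum_{l\in I}\frac{(-1)^{l-1}}{l}\,\eps^lp_l .
\]
Suppose $\{1,\dotsc,d\}$ is partitioned into $q$ intervals $I$.
Give $G_I$ the \defining{weight} $w(I)=\min I$, and give a product $M=\prod_IG_I^{m_I}$ the weight $\sum_I m_Iw(I)$.
There are at most $(d+1)^q$ such products of weight at most $d$.

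\begin{lem}\label{lem: exponential}
Let $\eps$ run over any $d^2+1$ distinct scalars.
Then $e_{d,n}$ is a linear combination of the resulting products $M$ of weight at most $d$.
\end{lem}

\begin{proof}
As formal power series in $\eps$,
\[
  \prod_{i=1}^n(1+\eps x_i)\equiv\exp\Bigl(\sum_IG_I\Bigr)=\sum_{(m_I)}\ \prod_I\frac{G_I^{m_I}}{m_I!} \pmod{\eps^{d+1}} .
\]
A product of weight greater than $d$ is divisible by $\eps^{d+1}$, so we may discard it.
What remains is a polynomial in $\eps$ of degree at most $d^2$, in which $\eps^d$ has coefficient $e_{d,n}$.
Interpolation recovers this coefficient.
\end{proof}

\begin{example}
Let $d=r^2$, and use the two intervals $\{1,\dotsc,r\}$ and $\{r+1,\dotsc,d\}$, with corresponding sums $G$ and $G'$.
The sum $G$ has low degree, but we need its powers up to $r^2$.
The sum $G'$ has degree $r^2$, but we need its powers only up to $r$.
So put $G$ in $L_1$, and put $G^r$ and $G'$ in $L_2$.
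Every product $M$ of weight at most $d$ is a monomial of degree at most $2r$ in the three polynomials $G$, $G^r$, $G'$.
By Lemma~\ref{lem: few factors}, $x_1\dotsm x_d$ has a decomposition of type $(r,r,2r)$ and polynomial length.
\end{example}

In general a few factors of $M$ will not yet be available when they are needed.
We expand those factors, and show that there are only $O(\beta)$ of them.

\begin{prop}\label{prop: construction}
Suppose $2\le d\le n$, all $r_j\le d$, and $t_h\ge4^{h+2}d$. Then $R_\br(e_{d,n})\le n^{C(1+\beta)}$.
\end{prop}

\begin{proof}
Define real numbers
\[
  \rho=\frac{t_h}{8\cdot4^hd}\ge2,\qquad \mu_j=\frac{t_j}{8\cdot4^j\rho}\quad(0\le j\le h).
\]
They satisfy $\mu_0<1$, $\mu_h=d$, and, for $j\ge1$,
\begin{equation}\label{eq: mu}
  \mu_j=\frac{r_j}4\,\mu_{j-1},\qquad
  \frac{2\rho\mu_j}{t_{j-1}}\le\frac{r_j}4,\qquad
  \frac{\mu_j}{t_{j-1}}=4^{h-j}\,\frac{d\,r_j}{t_h}\le4^h\beta .
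\end{equation}
Partition $\{1,\dotsc,d\}$ by intersecting with the intervals $[\rho^i,\rho^{i+1})$, $i\ge0$,
and then cutting between $t_j$ and $t_j+1$ for $0\le j<h$.
Each part $I$ satisfies $\max I<\rho\,w(I)$, and the number of parts is
\[
  q\le\log_\rho d+h+1 .
\]
We have $d\le r_{\max}^h$ and $r_{\max}=2^{2h+3}\rho\beta$. As $\rho\ge2$, it follows that
\begin{equation}\label{eq: q}
  q\le h(\beta+2h+5)+1 .
\end{equation}

Fix $d^2+1$ values of $\eps$. We construct $L_j$ by induction on $j$, so that it contains
\begin{enumerate}
\item[(a)] all $x_i^l$ with $l\le\min(d,t_j)$, and
\item[(b)] all products $M$ of weight at most $\min(d,\mu_j)$, for each chosen $\eps$.
\end{enumerate}
Both conditions hold for $j=0$. For $j=h$, condition (b) and Lemma~\ref{lem: exponential} give $e_{d,n}\in L_h$.

Suppose $L_{j-1}$ has been constructed, and write $t=t_{j-1}$ and $\mu=\mu_{j-1}$.
Let $t<l\le d$. Division with remainder writes $x_i^l$ as a product of $\lceil l/t\rceil$ elements of $L_{j-1}$,
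at most two of which are distinct.
If $l\le t_j$, then $\lceil l/t\rceil\le r_j$.
So by Lemma~\ref{lem: few factors} we can ensure (a) with at most $nd(d+1)^2$ powers.

If $r_j\le4$, then $\mu_j\le\mu$ and (b) already holds. Assume $r_j>4$, and let $M$ be as in (b).
Write $M=M'M''$, where $M'$ collects the factors $G_I$ with $\max I\le t$, and $M''$ collects those with $\min I>t$.
By the choice of the partition there are no other factors.

\emph{The factor $M'$.}
List the factors of $M'$ so that the copies of each $G_I$ are adjacent, and divide the list into consecutive groups as follows.
A group starts with the first unused factor, and takes further factors for as long as its weight stays at most $\mu$.
Each group is a single factor, or has weight at most $\min(d,\mu)$.
So its product lies in $L_{j-1}$, by (a) or by (b) respectively.

Two consecutive groups have total weight greater than $\mu$.
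Hence, by \eqref{eq: mu}, the number of groups is at most $2\mu_j/\mu+1=r_j/2+1$.
At most $q$ groups contain the last copy of some $G_I$.
Any other group consists of copies of a single $G_I$ and is followed by another copy,
so its product is $G_I$ raised to the power $\max(1,\lfloor\mu/w(I)\rfloor)$.
Thus $M'$ is a product of at most $r_j/2+1$ elements of $L_{j-1}$, at most $2q$ of which are distinct.

\emph{The factor $M''$.}
Each of its factors has weight greater than $t$. By \eqref{eq: mu} there are at most $\nu=4^h\beta$ of them.
Expand each into its terms $x_i^l$.
This writes $M''$ as a linear combination of at most $(nd)^\nu$ products of at most $\nu$ powers $x_i^l$.
In such a product every $l$ exceeds $t$, and the sum of the exponents $l$ is at most $\rho\mu_j$.
Dividing each $l$ by $t$ as above, we express it as a product of at most
\[
  \sum\lceil l/t\rceil\le\frac{2\rho\mu_j}{t}\le\frac{r_j}4
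\]
elements of $L_{j-1}$, at most $2\nu$ of which are distinct.

Altogether, $M$ is a linear combination of at most $(nd)^\nu$ products of elements of $L_{j-1}$.
Each has at most $3r_j/4+1\le r_j$ factors, at most $2q+2\nu$ of them distinct.
By Lemma~\ref{lem: few factors} and $r_j\le d$, we can ensure (b) with at most
\[
  (d^2+1)\,(d+1)^q\,(nd)^\nu\,(d+1)^{2q+2\nu}\le n^{3+6q+6\nu}
\]
powers. This completes the induction.
The total length is at most $2h\,n^{3+6q+6\nu}$, and the claim follows from \eqref{eq: q}.
\end{proof}

\section{Length of iterated decompositions}\label{sec: length}

We first combine the two constructions.

\begin{prop}\label{prop: upper}
If $2\le d\le n$ and $t_h\ge d$, then $R_\br(e_{d,n})\le n^{C(1+\beta)}$.
\end{prop}

\begin{proof}
Replace each $r_j$ by $\min(r_j,d)$.
A decomposition of the new type is also one of the old type, and still $t_h\ge d$.
If at most one $r_j$ exceeded $d$, then $\beta$ is unchanged; otherwise the new $\beta$ is at most $1$.
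So we may assume that all $r_j\le d$.

If $t_h\ge4^{h+2}d$, apply Proposition~\ref{prop: construction}.
Otherwise $r_{\max}<4^{h+2}\beta$, and Proposition~\ref{prop: repeated} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: monomials}]
The monomial $F$ is obtained from $x_1\dotsm x_d=e_{d,d}$ by identifying variables,
so the upper bound follows from Proposition~\ref{prop: upper}.
Let $s=\bR_\br(F)$. Then $s\ge1$, and $n\le s+1$ by Lemma~\ref{lem: essential}. Lemma~\ref{lem: lower monomial} gives
\[
  2^{\,n/(3\pi(\br))}\le(2s+2)(s+2)\le16s^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: elementary}]
The upper bound is Proposition~\ref{prop: upper}.
Let $s=\bR_\br(e_{d,n})$. By Lemma~\ref{lem: essential}, $s\ge n-1\ge n^{1/2}$, which suffices if $\beta<4$.

If $\beta\ge4$, then $d\ge4$, $n\ge16$, and $s\ge15$.
Moreover $n/d-1\ge n^{1/2}-1\ge n^{1/3}$. By Lemma~\ref{lem: lower elementary},
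\[
  n^{\beta/24}\le(2s+2)(s+2)^2\le s^4 .
\]
Hence $s\ge n^{\beta/96}\ge n^{(1+\beta)/120}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: products}]
Note that $d\le s$. Discard zero products, and translate the variables so that no factor vanishes at the origin.
Each product is then a scalar multiple of $\prod_{i=1}^s(1+\ell_i)$ for some linear forms $\ell_i$, possibly zero.
Its component of degree $a$ is a multiple of $e_{a,s}(\ell_1,\dotsc,\ell_s)$.
So $F$ is an affine-linear form plus a linear combination of at most $s^2$ such components with $2\le a\le d$.
Apply Proposition~\ref{prop: upper} to each of them.

For optimality take $n=s-1\ge d^2$.
Interpolating in $\eps$ writes $e_{d,n}$ as a linear combination of $s$ products $\prod_i(1+\eps x_i)$,
as observed by Ben-Or (see \cite{SW}). Now use Theorem~\ref{thm: elementary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: hierarchy}]
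With $h$ layers we have $d/\pi(\br)=r$.
Theorem~\ref{thm: monomials} and Proposition~\ref{prop: repeated} give
\[
  \tfrac14\,2^{r/6}\le\bR_\br(F)\le R_\br(F)\le h\,r^h2^r .
\]
With $h+1$ layers we have $d/\pi(\br)=1$, and Theorem~\ref{thm: monomials} gives $R_\br(F)\le r^{O(1)}$.
\end{proof}

\end{document}
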